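# Three bosons on a one-dimensional lattice: the bound states of the Bose–Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bose–Hubbard chain cannot be solved by the Bethe ansatz once it holds three particles. Its three-body bound states obey an integral equation of Mattis (1986), which has been studied numerically. It is known rigorously that there is at least one isolated bound state, and that there are finitely many.

We solve this three-body problem for every coupling and every total momentum. We compute the Green function at a triply occupied site, obtain an explicit equation for the energies, and count all the bound states. In the attractive model exactly two lie below the continuum, except in a small region with an explicit boundary, where there are three. At zero momentum there is one further bound state. Its energy is algebraic, and it is embedded in the continuum at weak and moderate coupling. We also obtain the third moment Lyapunov exponent of the parabolic Anderson model on $\mathbb Z$.

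**Keywords:** Bose–Hubbard model; three-body problem; kernel method; Bethe ansatz; embedded eigenvalues; Lyapunov exponents

## 1 Introduction

Bosons on the real line with contact interactions are exactly solvable, and in the attractive case three of them form a single bound state [15]. The lattice version of this system is the Bose–Hubbard chain, with hopping $J$ and on-site interaction $U$. Its two-body problem is elementary, but Choy and Haldane [9] showed that the Bethe ansatz fails at triply occupied sites.

Mattis [14] reduced the three-body problem to an integral equation. Valiente, Petrosyan and Saenz [18] solved it numerically, and found two weakly bound states in addition to the ground state at strong coupling. On the rigorous side, the essential spectrum is known [13], an isolated eigenvalue always exists [10], and the discrete spectrum is finite [13, 16]. Strong-coupling results have recently been obtained on the square lattice [1]. To our knowledge, neither the energies nor the number of bound states of the chain have been determined at general coupling.

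The same operator appears in probability. The growth rate of the $n$-th moment of the parabolic Anderson model is a ground state energy of $n$ lattice bosons [8]. Borodin and Corwin [6] computed it on $\mathbb Z$ for $n=2$, and for all $n$ when jumps go in one direction only. For the symmetric walk, $n=3$ is the first case left open.

Some neighbouring problems have exact solutions. Guijarro et al. [11] and Nishida [17] solved three bosons in the continuum with an added three-body force. Bibikov [5] constructed three-magnon wave functions in a non-integrable spin chain. Zhang, Braak and Kollar [19] found a Bethe-type bound state of odd parity in the continuum of two lattice bosons with an impurity.

In this paper we regard the two gaps between the particles as a walk in the quarter plane, with interactions on the axes and at the origin. We apply the kernel method [7], using full- and half-orbit sums with the boundary-dependent multipliers of [2, 3]. The main new ingredient is an identity (Lemma 6) which moves the whole contribution of the origin, apart from a constant, into the two boundary series. It is a decoupling in the spirit of [4].

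Section 2 defines the model and Section 3 states the results. We compute the Green function in Section 4 and find the bound states in Section 5. Section 6 compares the answer with the numerical work and mentions some extensions.

## 2 The model

### 2.1 Definitions and notation

Fix $u>0$ and $K\in[-\pi,\pi]$, and put $\kappa=e^{iK}$. Let $\mathcal H_K$ be the space of symmetric functions $\psi$ on $\mathbb Z^3$ with
$$\psi(x+(1,1,1))=\kappa\psi(x),\qquad \|\psi\|^2=\sum_{x:\,x_2=0}|\psi(x)|^2<\infty .$$
We study the bounded self-adjoint operator
$$(A\psi)(x)=\sum_{|y-x|=1}\psi(y)+u\sum_{i<j}\mathbf 1_{x_i=x_j}\,\psi(x).$$
The Bose–Hubbard Hamiltonian is $-JA$ with $u=-U/J$, so its ground state is the *largest* eigenvalue of $A$. Multiplication by $(-1)^{x_1+x_2+x_3}$ reduces the repulsive case to this one. In terms of the values $\psi(-i,0,j)$, $i,j\ge0$, the operator is norm-continuous in $K$, and its spectrum is even in $K$.

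Write $\psi_0=\psi(0,0,0)$. Let $\delta\in\mathcal H_K$ be supported on the diagonal, with $\delta_0=1$. The *Green function* is $m(E)=\langle\delta,(E-A)^{-1}\delta\rangle$. We use the abbreviations
$$c(z)=z+\frac1z,\quad s(z)=z-\frac1z,\quad b(z)=2+\frac z\kappa+\frac\kappa z,\quad C=c(\kappa),\quad S=s(\kappa),\quad X=E+C.$$

A *triple* is a point $(z_1,z_2,z_3)$ with $z_1z_2z_3=\kappa$. For a triple put $c_i=c(z_i)$, $s_i=s(z_i)$ and
$$\varepsilon=\sum c_i,\qquad \sigma=\sum s_i,\qquad D_{ij}=s_i-s_j-u,\qquad V=\prod_{i<j}(s_i-s_j).$$
If $\{i,j,l\}=\{1,2,3\}$, then
$$s_i-s_j=(z_i-z_j)\Big(1+\frac{z_l}\kappa\Big),\quad (c_i+c_j)^2-(s_i-s_j)^2=4b(z_l),\quad \varepsilon+C=\kappa\prod_i\Big(1+\frac{z_i}\kappa\Big).\tag{2.1}$$

The essential spectrum of $A$ is $\Sigma=\Sigma_3\cup\Sigma_2$ [13]. The *free band* $\Sigma_3$ is the range of $\varepsilon$ on unimodular triples. It contains $-C$, and its maximum is $E_3=6\cos(K/3)\ge3$. The *dimer band* $\Sigma_2=[E_-,E_+]$ is the range of
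$$e(q)=2\cos q+v(q),\qquad v(q)=\sqrt{u^2+8+8\cos(K-q)}.$$
Note that $E_+\ge e(K/3)>E_3$, and that $X>0$ for $E\ge E_3$.

A *string* is a triple with
$$D_{12}=D_{23}=0,\qquad |z_1|>1>|z_3|,$$
and its *energy* is $\varepsilon$. The *conjugation* $(z_1,z_2,z_3)\mapsto(1/\bar z_3,1/\bar z_2,1/\bar z_1)$ permutes the strings and conjugates their energies. It fixes exactly those with $|z_2|=1$, which we call *regular*.

Near a string, the equations $D_{12}=D_{23}=0$ alone determine $z_1,z_3$ analytically from $z_2=e^{ik}$. Along this family write $z_1z_2z_3=e^{i\mathcal K(k)}$ and $\varepsilon=\mathcal E(k)$. Since $ds_i=c_i\,d\log z_i$,
$$\mathcal K'=\frac{c_1c_2+c_1c_3+c_2c_3}{c_1c_3}.\tag{2.2}$$
A string is *simple* if $\mathcal K'\ne0$ there.

### 2.2 The functional equation

For $\psi\in\mathcal H_K$ define
$$F(z)=3\sum_{j\ge1}\psi(0,0,-j)z^j,\qquad G(z)=3\sum_{i\ge1}\psi(i,0,0)z^{-i},$$
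$$\Psi=\psi_0+F(z_3)+G(z_1)+6\sum_{i,j\ge1}\psi(i,0,-j)z_1^{-i}z_3^j .$$
These are in the Hardy space $H^2$ as functions of $1/z_1$ and $z_3$. In particular $F(z)=O((1-|z|)^{-1/2})$, and similarly for $G$ and for $\Psi$ in each variable.

**Lemma 1.** *If $(E-A)\psi=\lambda\delta$, then for every triple with $|z_1|>1>|z_3|$,*
$$(E-\varepsilon)\Psi+D_{12}F(z_3)+D_{23}G(z_1)=\lambda+R\psi_0,\tag{2.3}$$
*where*
$$R=3u+3/z_1+3z_3-\varepsilon=\tfrac12(\varepsilon-3c_2)-\tfrac32(D_{12}+D_{23}).\tag{2.4}$$

*Proof.* Let $\varphi_z\in\mathcal H_K$ equal $z_1^{x_1}z_2^{x_2}z_3^{x_3}$ for $x_1\le x_2\le x_3$. Then $(\varepsilon-A)\varphi_z$ vanishes where the $x_i$ are distinct. For $x_1=x_2<x_3$ it equals $(c_1+c_2-2/z_1-2z_2-u)\varphi_z=D_{12}\varphi_z$. Similarly it equals $D_{23}\varphi_z$ for $x_1<x_2=x_3$, and $-R\varphi_z$ on the diagonal.

The operator $A$ is symmetric for the bilinear form $\sum_{x_2=0}\varphi(x)\psi(-x)$. Pairing $(E-A)\psi=\lambda\delta$ with $\varphi_z$ gives (2.3). ∎

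We call $E-\varepsilon$ the *kernel*, and its zero set the *kernel curve*.

## 3 Main results

Define $g=g_3+g_2+g_s$ as follows. With $k_3=K-k_1-k_2$,
$$g_3(E)=\iint_{[-\pi,\pi]^2}\ \prod_{i<j}\frac{4(\sin k_i-\sin k_j)^2}{u^2+4(\sin k_i-\sin k_j)^2}\cdot\frac{1}{E-2\sum_i\cos k_i}\,\frac{dk_1dk_2}{4\pi^2}.$$
With $\xi=v(q)\tan\frac{K-q}2-4\sin q$,
$$g_2(E)=\int_{-\pi}^{\pi}\frac{3u}{v(q)}\,\frac{\xi^2+u^2}{\xi^2+9u^2}\cdot\frac1{E-e(q)}\,\frac{dq}{2\pi}.$$
There are finitely many strings (Lemma 8), and we put
$$g_s(E)=\sum_{\text{strings}}\frac{2u^2}{(c_1c_2+c_1c_3+c_2c_3)(E-\varepsilon)}.$$
For a string which is not simple, the summand means the residue at that string of
$$\frac{2u^2\,dk}{c_1c_3\,(\mathcal K(k)-K)(E-\mathcal E(k))},\tag{3.1}$$
with the branch of $\mathcal K$ that equals $K$ there. Thus $g_s$ is rational, with poles only at string energies.

**Theorem 2.** *As meromorphic functions on $\mathbb C\setminus\Sigma$,*
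$$\frac1{m(E)}=\frac1{g(E)}-\frac{2u^2}{E+2\cos K}.\tag{3.2}$$

When $\kappa=\pm1$, and only then, we define
$$E_{\rm odd}=\tfrac12\big(\sqrt{1+4u^2}-5\kappa\big).$$

**Theorem 3.** *All eigenvalues of $A$ are simple. If $\kappa=\pm1$, then $E_{\rm odd}$ is an eigenvalue. The other eigenvalues outside $\Sigma$ are exactly the real solutions of*
$$2u^2g(E)=E+2\cos K.\tag{3.3}$$
*No point of $\Sigma$ is an eigenvalue, except possibly $E_{\rm odd}$ and $E_3$.*

For $0<u\le8/3$ define $\rho\in(1,5/3]$ and $\eta\in[0,\pi/2)$ by
$$u^2=\frac{(\rho+1)^2(\rho-1)}{2(2-\rho)},\qquad \sin^2\eta=\frac{3(\rho-1)^2(5-3\rho)}{32(2-\rho)}.\tag{3.4}$$

**Theorem 4.**

1. *There are exactly three eigenvalues above $E_+$ if $u<8/3$ and $|K|>\pi-\eta$. In all other cases there are exactly two.*
2. *Let $K\ne0$. If $E_3<E_-$ and $2u^2g(E_3+0)\ge E_3+2\cos K$, there is exactly one more eigenvalue, and it lies in $[E_3,E_-)$. Otherwise there are no more.*
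3. *Let $K=0$. For every $u>0$ there are exactly three eigenvalues: two above $E_+$, and $E_{\rm odd}$. The last lies in $\Sigma$ if and only if $u\le6\sqrt2$.*

The parabolic Anderson model is the system of Itô equations
$$dZ_x=(Z_{x+1}+Z_{x-1}-2Z_x)\,dt+\sqrt u\,Z_x\,dW_x,\qquad Z_x(0)=1,\quad x\in\mathbb Z,$$
with independent Brownian motions $W_x$. Put $\gamma_3=\lim_{t\to\infty}t^{-1}\log\mathbb E\,Z_0(t)^3$.

**Corollary 5.** *The number $\gamma_3+6$ is the unique solution $E>2+2\sqrt{u^2+4}$ of*
$$\frac{E+2}{2u^2}=\int_{-\pi}^{\pi}\left[\frac1{r-u}+\frac{ub}{(E+2)(E-4\cos k-2\cos2k)-ub(r-u)}\right]\frac{dk}{2\pi},$$
*where $b=2+2\cos k$ and $r=\sqrt{(E-2\cos k)^2-4b}$. As $u\to0$,*
$$\gamma_3=\frac{u^2}2+\frac{u^4}{96}+\frac{u^6\log(1/u)}{192\sqrt3\,\pi}+O(u^6).$$
*In particular $\gamma_3$ is not an algebraic function of $u$.*

## 4 The Green function

The calculation has three steps.

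- We absorb the term $R\psi_0$ of (2.3) into $F$ and $G$.
- We eliminate $F$ and $G$ by integrating along the kernel curve.
- We evaluate the resulting integral by residues.

### 4.1 The symmetry group

The kernel is invariant under the six permutations of a triple. Assume $X\ne0$. By (2.1), no coordinate on the kernel curve equals $-\kappa$, and $s_i=s_j$ only if $z_i=z_j$.

The points of the curve are the orderings of the roots of
$$z^3-\tfrac12(E+\sigma)z^2+\tfrac\kappa2(E-\sigma)z-\kappa,\qquad\sigma\in\mathbb C.\tag{4.1}$$
Equivalently, the $z_j$ are the three preimages of $\sigma$ under
$$\sigma(z)=s(z)+(E-c(z))\frac{\kappa-z}{\kappa+z}.$$
From (2.1) we get $(s_j-s_i)(s_j-s_l)=M(z_j)$ on the curve, where
$$M(z)=X\,\frac{\kappa/z^2+z^2/\kappa+2c(z)-E}{b(z)}.$$
It follows that
$$D_{13}D_{23}=N_-(z_3),\qquad D_{12}D_{13}=N_+(z_1),\qquad N_\pm=M\pm u(\sigma-3s)+u^2.\tag{4.2}$$
At $z=-\kappa$ the function $\sigma$ has a simple pole, while $M$ and $N_\pm$ have double poles.

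### 4.2 The term at the origin

**Lemma 6.** *Let $\tau=(\sigma+S)/2$. On the kernel curve,*
$$XR=2u^2+D_{12}\big(u-\tfrac32X+\tau-s_3\big)+D_{23}\big(u-\tfrac32X-\tau+s_1\big).\tag{4.3}$$

*Proof.* We have $\varepsilon c_2-\sigma s_2=4+2c(z_1/z_2)+2c(z_3/z_2)$ and $Cc_2-Ss_2=2s_1s_3+2c(z_1/z_3)$. Hence $Xc_2-2\tau s_2-2s_1s_3$ is a symmetric function of the triple. Equating it with its average over the three indices gives
$$\tfrac12X(\varepsilon-3c_2)=(s_1-s_2)(\tau-s_3)+(s_2-s_3)(s_1-\tau).$$
The right side equals $2u^2+D_{12}(u+\tau-s_3)+D_{23}(u-\tau+s_1)$. Now use (2.4). ∎

Put $h(z)=(\sigma(z)+S)/2-s(z)$. Its only pole is a simple one at $-\kappa$, and $h(0)=-h(\infty)=X/2$. Define
$$\tilde F=F-\frac{\psi_0}X\big(u-\tfrac32X+h\big),\qquad \tilde G=G-\frac{\psi_0}X\big(u-\tfrac32X-h\big).$$
On the part of the kernel curve where $|z_1|>1>|z_3|$, equation (2.3) becomes
$$D_{12}\tilde F(z_3)+D_{23}\tilde G(z_1)=\mu,\qquad \mu=\lambda+\frac{2u^2\psi_0}X.\tag{4.4}$$

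### 4.3 Eliminating the boundary series

Let $B=V/(D_{12}D_{13}D_{23})$. Products of this kind, and the contour shifts in Section 4.5, are familiar from integrable Bose gases [6, 12].

**Lemma 7.** *For large real $E$,*
$$\Big(\frac1{m}+\frac{2u^2}X\Big)^{-1}=\int_{-\pi}^{\pi}\frac{B}{s_1-s_3}\,\frac{dk}{2\pi},\tag{4.5}$$
*where the triple is on the kernel curve, $z_2=e^{ik}$ and $|z_3|<1$. With $r=s_1-s_3=\sqrt{(E-c_2)^2-4b(z_2)}$, the integrand is*
$$\frac1{r-u}-\frac{u}{M(z_2)+u(r-u)}.\tag{4.6}$$

*Proof.* Expression (4.6) follows from $D_{12}D_{23}=-M(z_2)-u(r-u)$. It is holomorphic on $1\le|z_2|\le2$ for large $E$, because $bM\sim-E^2$ and $r\sim E$ there. So the integral equals $\oint B\omega$ over $|z_2|=2$, where
$$2\pi i\,\omega=\frac{d\log z_2}{s_1-s_3}=\frac{d\log z_3}{s_2-s_1}=\frac{d\log z_1}{s_3-s_2}.$$
These three forms agree because $\sum d\log z_i=\sum s_i\,d\log z_i=0$ on the curve.

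Take $\psi=(E-A)^{-1}\delta$, so that $\lambda=1$ and $\psi_0=m$. Multiplying (4.4) by $B\omega$ and using (4.2) gives
$$\mu\oint B\omega=-\oint\frac{\tilde FM}{N_-}(z_3)\,\frac{d\log z_3}{2\pi i}+\oint\frac{\tilde GM}{N_+}(z_1)\,\frac{d\log(1/z_1)}{2\pi i}.$$
On the contour $z_3\sim(1+\kappa/z_2)/E$ and $1/z_1\sim(1+z_2/\kappa)/E$. Both stay in the disc of radius $4/E$, and their winding numbers about zero are $0$ and $1$ respectively.

In that disc $M(z)=(X/z)(1+O(1/E))$ and $\sigma-3s=O(1/z)$. Hence $M/N_-$ is holomorphic there. Likewise $M/N_+$ is holomorphic for $|z|>E/4$, with value $X/(X-u)$ at infinity.

The first integral therefore vanishes. Since $\tilde G(\infty)=m(X-u)/X$, the second equals $m$. As $\mu=1+2u^2m/X$, this proves (4.5). ∎

### 4.4 The strings

The coefficients of (4.1) give
$$\sum s_i^2=\tfrac12(E^2+\sigma^2)-CE+S\sigma-6,\qquad s_1s_2s_3=2\sigma+S+\tfrac12CE\sigma-\tfrac14S(E^2+\sigma^2).$$
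Modulo $D_{12}$ and $D_{23}$, the $s_i$ are $\sigma/3+u$, $\sigma/3$ and $\sigma/3-u$. Substitute these values, put $t=\sigma/3+S$, and reduce the second relation by the first. We find that
$$Q(t)=3t^2+X^2-4CX-4u^2,\qquad L(t)=(2X^2+CX-2u^2)\,t-3SX^2\tag{4.7}$$
both lie in the ideal generated by $D_{12}$ and $D_{23}$ on the kernel curve.

**Lemma 8.**

(a) *There are finitely many strings, and their energies satisfy $X\ne0$ and*
$$(2X^2+CX-2u^2)^2(X^2-4CX-4u^2)+27S^2X^4=0.$$
*If $S\ne0$, distinct strings have distinct energies, and those with real energy are regular.*

(b) *For all but finitely many $K$, every string is simple. For large $E$, the value $g_s(E)$ is continuous in $K$.*

(c) *Let $\kappa=\pm1$. One string has $z_2=\kappa$ and energy $2\kappa+2\sqrt{u^2+4}$. Every other string has energy $E_{\rm odd}$. There is an eigenfunction with eigenvalue $E_{\rm odd}$ and $\psi_0=0$.*

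*Proof.* (a) A string is determined by $(E,t)$, and it satisfies $Q=L=0$. Eliminating $t$ gives the sextic, which does not vanish at $X=0$. If $S\ne0$, then $L=0$ determines $t$ from $X$. A string with real energy then equals its conjugate.

(b) By (a) and (4.1), the strings stay in a compact subset of $(\mathbb C^*)^3$ as $K$ varies. A limit of strings cannot have $|z_3|=1$. Indeed, (2.1) would make $c_1+c_2$ real, so both $s_3$ and $s_1+s_2=(c_1+c_2)(\kappa-z_3)/(\kappa+z_3)$ would be imaginary. This contradicts $s_1+s_2-2s_3=3u$. The same holds for $z_1$, so a limit of strings is a string.

Hence the strings for $K$ near $K_0$ lie on the local families through the strings for $K_0$. On each family $\mathcal K$ is non-constant by (a), so these strings are simple for $K\ne K_0$. Their contribution to $g_s$ is the integral of (3.1) around fixed small circles, divided by $2\pi i$. This is continuous in $K$.

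(c) Write a triple as $(1/a',\kappa a'/a,a)$ and put $p=aa'$. Then
$$p(D_{12}-D_{23})=(a-a')\big(1+p+2\kappa(a+a')\big),\qquad p(D_{12}+D_{23})=(a+a')(1-p)-2up .$$
The case $a=a'$ gives the first string. Otherwise $a+a'=-\kappa(1+p)/2$ and $p^2-4\kappa up-1=0$. Since $|p|<1$,
$$p=\kappa\big(2u-\sqrt{1+4u^2}\big),\qquad \varepsilon=-\kappa\frac{(1+p)^2}{4p}-2\kappa=E_{\rm odd}.$$
Conversely, these values satisfy $|p|<1$ and $|a+a'|<1+p$, so $|a|,|a'|<1$. Both orderings of $a,a'$ therefore give strings.

By Lemma 6 and the proof of Lemma 1, every string has $(\varepsilon-A)\varphi_z=-(2u^2/X)\delta$. Subtracting the two strings shows that
$$\psi(-i,0,j)=\frac{a'^{\,i}a^j-a^ia'^{\,j}}{a-a'},\qquad i,j\ge0,$$
is an eigenfunction. At an isolated value of $u$ where $a=a'$, take the limit in $u$. ∎

The regular strings, for all momenta together, are
$$(e^{\alpha+i\theta},e^{ik},e^{-\alpha+i\theta}),\qquad \sinh(\alpha+i\theta)=\tfrac u2+i\sin k,$$
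with $k$ real, $\alpha>0$ and $|\theta|<\pi/2$. Writing $\rho=\cosh\alpha$, we have
$$\sin k=\rho\sin\theta,\quad u^2=4(\rho^2-1)\cos^2\theta,\quad \mathcal K=k+2\theta,\quad \mathcal E=2\cos k+4\rho\cos\theta.\tag{4.8}$$
In particular $\rho\cos\theta>|\cos k|$ and $c_1c_3=|c_1|^2>0$. Differentiation gives
$$\mathcal K'=1+\frac{2\rho\cos k\cos\theta}{\rho^2-\sin^2\theta},\qquad \mathcal E'=-\frac{2\sin\theta}\rho\,(\rho^2-1+\mathcal K').\tag{4.9}$$

### 4.5 The solution

*Proof of Theorem 2.* By analytic continuation, it is enough to show that the integral in (4.5) equals $g$ for large real $E$. By Lemma 8(b) and continuity in $K$, we may assume that all strings are simple.

Fix $z_2=e^{ik}\ne-\kappa$ which is not the middle entry of a string. Consider the form $B(E-\varepsilon)^{-1}d\log z_1$ on $|z_1|\ge1$, with $z_3=\kappa/(z_1z_2)$. It is regular at infinity and on the unit circle. It has four simple poles, with the following residues.

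| Pole | Residue |
|---|---|
| $\varepsilon=E$ | $-B/(s_1-s_3)$ |
| $D_{13}=0$ | $u/\big(v(k)(E-e(k))\big)$ |
| $D_{12}=0$ | $u(s_1-s_3)/\big(c_1D_{23}(E-\varepsilon)\big)$ |
| $D_{23}=0$ | the complex conjugate of the previous one |

We apply the residue theorem and integrate over $k$.

The circle $|z_1|=1$ contributes the mean of $B/(E-\varepsilon)$ over unimodular triples. An antisymmetric polynomial in the $s_i$ of degree at most three is a multiple of $V$, so
$$\sum_{\pi\in S_3}\operatorname{sgn}(\pi)\,\pi(D_{21}D_{31}D_{32})=-6V.\tag{4.10}$$
The average of $B$ over $S_3$ is therefore $-V^2/\prod_{i<j}(u^2-(s_i-s_j)^2)$, and this contribution is $g_3$.

Thus the integral in (4.5) equals
$$g_3+\int_{-\pi}^\pi\frac{u}{v(k)(E-e(k))}\frac{dk}{2\pi}+2\operatorname{Re}\ \mathrm{p.v.}\!\int_\Gamma\frac{\Theta}{2\pi i}.\tag{4.11}$$
Here $\Gamma$ is the loop $|z_2|=1<|z_1|$ on the curve $D_{12}=0$, and $\Theta$ is the third residue in the table times $d\log z_2$.

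We parametrise the part $|z_1|>|z_2|$ of that curve by $w=z_1z_2$. Put $v=c_1+c_2$. Then
$$v^2=u^2+4(2+w+1/w),\qquad \frac{z_1}{z_2}=\frac{v+u}{v-u},\qquad z_2=\frac{2(1+w)}{v+u}.$$
So $\operatorname{Re}v>0$, and $w$ ranges over $\mathbb C^*$ slit where $v^2\le0$. The value $w=-1$ adds a point with $z_2=0$. In this coordinate
$$\Theta=\frac uv\Big(1+\frac{2u}{D_{23}}\Big)\frac{d\log w}{E-\varepsilon},$$
which is regular at $w=-1$.

The region $\{|w|>1,\ |z_2|<1\}$ is relatively compact in the slit plane, since $|z_2|^2=|w|$ on the slits and $z_2\to\infty$ as $w\to\infty$. Its boundary consists of $\Gamma$ and the circle $|w|=1$. For large $E$, the poles of $\Theta$ in its closure are exactly the strings with $|z_2|\le1$.

Since $dD_{23}/d\log w=c_1c_2/v+c_3$, the residue at a string is its summand in $g_s$. Strings on $\Gamma$ count with weight $1/2$. Taking twice the real part restores their full weight and supplies the conjugate strings, which have $|z_2|>1$. Moving $\Gamma$ to $|w|=1$ therefore produces exactly $g_s$.

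On $|w|=1$ put $z_3=e^{iq}$. Then $\varepsilon=e(q)$ and $D_{23}=(i\xi-3u)/2$. The remaining terms of (4.11) add up to $g_2$, because
$$1+2\operatorname{Re}\Big(1+\frac{4u}{i\xi-3u}\Big)=3\,\frac{\xi^2+u^2}{\xi^2+9u^2}.\qquad∎$$

## 5 The bound states

Theorem 2 detects the isolated eigenvalues whose eigenfunctions have $\psi_0\ne0$. It remains to do three things.

- We show by orbit sums that $\psi_0=0$ inside the bands.
- We find all eigenfunctions with $\psi_0=0$.
- We locate the regular strings and use them to count the solutions of (3.3).

In Sections 5.1–5.4, $\psi$ is an eigenfunction with eigenvalue $E$, so $\lambda=0$. Until Section 5.4 we assume $X\ne0$, so that $\mu=2u^2\psi_0/X$.

### 5.1 Full-orbit sum

**Lemma 9.** *Equation (4.4) holds for the boundary values of $F$ and $G$ almost everywhere on every unimodular arc of the kernel curve. If $E$ is in the interior of $\Sigma_3$, then $\psi_0=0$.*

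*Proof.* On unimodular triples $z_j=e^{ik_j}$, put $H=D_{12}F+D_{23}G-R\psi_0$. By (2.3), $H/(\varepsilon-E)$ is square integrable.

The $s_i$ are distinct at all but finitely many points of the kernel curve. Near any other point, both $(\varepsilon,k_3)$ and $(\varepsilon,k_1)$ are coordinates on the torus. Composing a fixed $L^2$ function with a smoothly varying diffeomorphism is continuous in $L^2$. Hence $H$ is locally a continuous function of $\varepsilon$ with values in $L^2(dk_3)$, and it must vanish at $\varepsilon=E$. This is the first claim.

If $E$ is interior to $\Sigma_3$, its level set separates the torus, so it contains an arc on which $V\ne0$. There (4.4) holds for all six orderings. Multiply it by $D_{21}D_{31}D_{32}$ and take the alternating sum over $S_3$. The term with $\tilde F$ is symmetric in the indices $1,2$, and the term with $\tilde G$ is symmetric in $2,3$, so both cancel. By (4.10), what remains is $V\mu=0$. ∎

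### 5.2 Half-orbit sum

**Lemma 10.** *If $E\in\Sigma_2$, then $\psi_0=0$.*

*Proof.* Let $E=e(q)$ and $y=e^{iq}$, choosing $y\ne-\kappa$ if possible. For $z$ near $y$, let $r=\sqrt{(E-c(z))^2-4b(z)}$, so that $r(y)=u$. The other two coordinates on the kernel curve are given by
$$z_-=\frac{2(1+\kappa/z)}{E-c(z)+r},\qquad \frac1{z_+}=\frac{2(1+z/\kappa)}{E-c(z)+r}.$$
They satisfy $|z_+|>1>|z_-|$ and $s_+-s_-=r$, where $s_\pm=s(z_\pm)$. With $s=s(z)$, three orderings of (4.4) give
$$\begin{aligned}(r-u)\tilde F(z)+(s_--s-u)\tilde G(z_+)&=\mu\qquad(|z|<1),\\ (s-s_+-u)\tilde F(z_-)+(r-u)\tilde G(z)&=\mu\qquad(|z|>1),\\ (s_+-s-u)\tilde F(z_-)+(s-s_--u)\tilde G(z_+)&=\mu .\end{aligned}$$

The terms containing $r-u$ tend to zero as $z\to y$ radially. For $y\ne-\kappa$ this follows from the $H^2$ bound. If $y=-\kappa$ was the only choice, then $q$ is an extremum of $e$. So $r-u$ has a double zero, which also absorbs the pole of $h$.

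The other terms of the first two equations are meromorphic at $y$, so they tend to $\mu$ from every direction. At $y$ we have $s_\pm-s=(i\xi\pm u)/2$. The third equation then gives
$$3\mu\,\frac{\xi^2+u^2}{\xi^2+9u^2}=0,$$
where the fraction is $1$ if $y=-\kappa$. Hence $\mu=0$. ∎

### 5.3 Eigenfunctions vanishing at the origin

**Lemma 11.** *If $\psi_0=0$, then $\kappa=\pm1$, $E=E_{\rm odd}$, and $\psi$ is unique up to a scalar.*

*Proof.* Dividing (4.4) by $D_{12}D_{13}D_{23}$ gives
$$\frac F{N_-}(z_3)=-\frac G{N_+}(z_1).\tag{5.1}$$
Let $Z\subset i\mathbb R$ be the compact set of $\sigma$ for which all roots of (4.1) are unimodular. For $\sigma\notin Z$ there is a root $z_3$ inside the unit circle and a root $z_1$ outside it. Equation (5.1) holds for every such choice. Its common value is therefore a single-valued meromorphic function $\Phi(\sigma)$ on the complement of $Z$ in the Riemann sphere.

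*Step 1: $\Phi$ is rational.* Near a point of $Z$ with distinct roots, each root $z_j(\sigma)$ maps the imaginary axis conformally to the unit circle. On either side of the axis, $\Phi=(F/N_-)(z_j)$ for some $j$. By Lemma 9, the boundary values of these three expressions agree almost everywhere. By Morera's theorem, $\Phi$ continues analytically across $Z$, except at finitely many points $\sigma_0$.

Near such a point, let $z_3$ be a root of least modulus. Since $|z_1z_2z_3|=1$, we have $\operatorname{Re}\sigma=O(1-|z_3|)$. As $N_-$ is a non-zero rational function, the $H^2$ bound gives $\Phi=O(|\operatorname{Re}\sigma|^{-n})$ for some $n$. Averaging the subharmonic function $\log|\Phi|$ over the disc with centre $\sigma$ and radius $|\sigma-\sigma_0|/2$ gives $\Phi=O(|\sigma-\sigma_0|^{-n})$. So $\sigma_0$ is at worst a pole.

It follows that $F=N_-\cdot(\Phi\circ\sigma)$ and $G=-N_+\cdot(\Phi\circ\sigma)$ are rational. Being in $H^2$, they have no poles in $|z|\le1$ and $|z|\ge1$ respectively. Regularity at $-\kappa$ forces $\Phi=O(\sigma^{-2})$ at infinity. Also $\Phi\not\equiv0$, since otherwise (2.3) gives $\psi=0$. Hence $\Phi$ has at least two poles, counted with multiplicity.

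*Step 2: every pole is a string.* Consider the three roots at a pole. Each is a zero of $N_-$ if it lies in $|z|\le1$, and of $N_+$ if it lies in $|z|\ge1$. By (4.2), each $s_i$ differs from another by $\pm u$. After relabelling, $(s_1,s_2,s_3)$ is one of
$$(s+u,s,s-u),\qquad (s+u,s,s),\qquad (s,s,s-u).$$
In each case $N_-(z_1)$ and $N_+(z_3)$ are non-zero, so $|z_1|>1>|z_3|$.

In the second case $z_2=z_3$. Then $\sigma'(z_3)=0$, so $N_-$ needs at least a double zero at $z_3$. But along the curve $dz_1/dz_3=0$ at this point. Hence $dD_{13}/dz_3=-s'(z_3)\ne0$, while $D_{23}=-u$. The zero is simple, a contradiction. The third case is symmetric.

So the roots form a string. They are distinct, $\sigma$ is a local coordinate, and $D_{13}=u$. If the pole has order $n$, then $D_{12}$ and $D_{23}$ vanish to order at least $n$. So do $L$ and $Q$ in (4.7).

*Step 3.* The polynomial $L$ has degree at most one and at least two zeros, so it vanishes identically. Thus $\kappa=\pm1$ and $X^2+\kappa X=u^2$. The string energies in Lemma 8(c) all have $X>0$, and the positive root corresponds to $E_{\rm odd}$. Finally, $\Phi$ must be a multiple of $1/Q$, and $\Phi$ determines $\psi$. ∎

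### 5.4 A special case

**Lemma 12.** *The energy $E=-C$ is not an eigenvalue.*

*Proof.* Put $\hat F=F+\frac32\psi_0$ and $\hat G=G+\frac32\psi_0$. In (2.3), fix $z_1$ and let $z_3\to-\kappa$ radially. By (2.1) and the $H^2$ bound, $(E-\varepsilon)\Psi\to0$. Also $D_{12}\to-u$, so $\hat F$ has a radial limit $F_*$. In the same way $\hat G$ has a radial limit $G_*$. Using (2.4), we obtain
$$\begin{aligned}-uF_*+(s(z)+S-u)\hat G(z)&=\tfrac12(3c(z)-C)\psi_0\qquad(|z|>1),\\ -(s(z)+S+u)\hat F(z)-uG_*&=\tfrac12(3c(z)-C)\psi_0\qquad(|z|<1).\end{aligned}$$
Letting $z\to-\kappa$ gives $u(F_*+G_*)=2C\psi_0$.

Now substitute $z=e^{\alpha+i\theta}$ and $z=e^{-\alpha+i\theta}$ respectively, with $\alpha,\theta$ as in (4.8) for $k=-K$. This cancels the coefficients of $\hat G$ and $\hat F$. Adding the two equations gives $(6\rho\cos\theta+C)\psi_0=0$.

Since $\rho\cos\theta>|C|/2$, we have $\psi_0=0$. The same substitutions then give $F_*=G_*=0$. So $F=G=0$ and $\psi=0$. ∎

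*Proof of Theorem 3.* By Lemmas 8(c), 11 and 12, the eigenfunctions with $\psi_0=0$ are the multiples of the one at $E_{\rm odd}$. At a string energy, evaluating (4.4) at the string shows that every eigenfunction has $\psi_0=0$. Hence all eigenvalues are simple.

A point outside $\Sigma$ has an eigenfunction with $\psi_0\ne0$ exactly when it is a pole of $m$. By Theorem 2 this is (3.3).

The interaction is non-negative and the free operator has no eigenvalues, so there is no eigenvalue $E\le\min\Sigma_3$. Lemmas 9, 10 and 12 cover the rest of $\Sigma\setminus\{E_3\}$. ∎

### 5.5 The position of the regular strings

**Lemma 13.** *Compare each regular string with the bands at its own momentum $K=\mathcal K(k)$.*

(a) *Its energy never lies in $[E_3,E_-]$.*

(b) *If $u>8/3$, then $\mathcal E(k)>E_+$ for all $k$.*

(c) *If $u\le8/3$, there is $k_c\in(0,\pi]$ such that $\mathcal E(k)-E_+$ has the sign of $k_c-|k|$ for $|k|\le\pi$. Moreover $\mathcal K(k_c)=\pi+\eta$, and $k_c=\pi$ only for $u=8/3$.*

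*Proof.* Take $E=\mathcal E(k)$ and consider the monic quartic
$$z^2\big((E-c(z))^2-4b(z)-u^2\big).$$
At $z=e^{iq}$ it equals $z^2(E-e(q))(E-2\cos q+v(q))$. By (2.1), two of its roots are $z_1$ and $z_3$. Its constant term is $1$ and its cubic coefficient is $-2E-4/\kappa$. By (4.8), the remaining factor is therefore
$$z^2-2Te^{-i\theta}z+e^{-2i\theta},\qquad T=4\ell\cos\theta-\rho,\quad \ell=\cos k+\rho\cos\theta>0 .$$
Since $\ell^2-2\ell\rho\cos\theta+\rho^2=1$, we also have $T=\rho+2(\ell^2-1)/\rho>-1$.

If $T=1$, these two expressions give
$$\cos^2\theta=\frac{1+\rho}{8(2-\rho)},\qquad \cos k=(4-3\rho)\cos\theta,$$
and hence
$$\sin\mathcal K=-\tfrac12(\rho-1)\sin\theta,\qquad \cos\mathcal K=\tfrac12(3\rho-7)\cos\theta .$$
Thus $\rho\le5/3$, and (4.8) gives the first equation of (3.4). Its right side increases from $0$ to $64/9$ on $(1,5/3]$. So $T=1$ has no solution for $u>8/3$, and at most one solution $k_c\in[0,\pi]$ otherwise. Since $0\le\mathcal K<2\pi$ on $[0,\pi]$, such a solution has $\mathcal K(k_c)=\pi+\eta$.

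At $k=0$ and $k=\pi$ we have $T=3\rho+4$ and $T=3\rho-4$, with $\rho=\sqrt{1+u^2/4}$. So $T>1$ everywhere if $u>8/3$. Otherwise $k_c$ exists, it equals $\pi$ only for $u=8/3$, and $T-1$ has the sign of $k_c-|k|$.

Where $T>1$, the quartic has no unimodular root, so $E\notin\Sigma_2$. At $k=0$ we have $E=2+2\sqrt{u^2+4}>2+\sqrt{u^2+16}=E_+$. By continuity, $E>E_+$ wherever $T>1$. Where $T=1$ there is a unimodular root, so $E=E_+$.

Where $T<1$, there are two unimodular roots and both are simple. Then $E\ne E_\pm$, and either $E_-<E<E_+$ or $E=2\cos q-v(q)<2$. All three claims follow. ∎

By Lemma 8, the only other real string energy is $E_{\rm odd}$.

- For $K=0$ we have $E_{\rm odd}<u-2=E_-$.
- For $K=\pm\pi$ we have $e=2+v-(v^2-u^2)/4$. So $E_+=u+2$ if $u\ge2$, and $E_+=3+u^2/4$ if $u\le2$. In both cases $E_{\rm odd}>E_+$.

### 5.6 Counting the eigenvalues

For real $E>E_3$ outside $\Sigma$, put $f=2u^2g/X$, so that (3.3) reads $f=1$. By (3.2),
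$$\frac1f=1+\frac{X}{2u^2m}.\tag{5.2}$$
By the spectral theorem, $1/m$ has positive derivative wherever it is finite. Hence **$f'<0$ at every solution of $f=1$.**

For $E>E_+$, let $n(E)$ be the number of eigenvalues greater than $E$. Regard $\mathcal K$ as a map of the circle $\mathbb R/2\pi\mathbb Z$ to itself. Let $d(E)$ be the sum of its local degrees over the points where $\mathcal K=K$ and $\mathcal E>E$.

**Lemma 14.** *If $E>E_+$ is neither an eigenvalue nor a string energy, then*
$$n(E)=d(E)+\mathbf 1_{f(E)>1}.$$

*Proof.* All three terms are locally constant in $K$. So we may assume that $S\ne0$ and that all strings are simple. Both sides vanish for large $E$, and we let $E$ decrease.

At an eigenvalue, $n$ and the indicator both increase by one. At the energy of a regular string, $f$ has a simple pole whose residue has the sign of $\mathcal K'$, by (2.2). There $d$ changes by that sign, the indicator changes by its opposite, and $n$ is unchanged. There are no other jumps. ∎

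*Proof of Theorem 4.* (1) Let $E\downarrow E_+$. If $u>8/3$, then eventually $d(E)$ is the degree of $\mathcal K$, which is $1$. If $u\le8/3$, then by Lemma 13 it is the number of points of $K+2\pi\mathbb Z$ in $(-\mathcal K(k),\mathcal K(k))$, for $k$ slightly below $k_c$. This number is $1$ for $|K|<\pi-\eta$ and $2$ for $|K|>\pi-\eta$.

In these cases no string has energy $E_+$. The density in $g_2$ is bounded below, so $g_2\to+\infty$, while $g_3$ and $g_s$ stay bounded. Lemma 14 gives $n=d+1$, as required.

There remains the boundary $|K|=\pi-\eta$, where we may take $K\equiv\mathcal K(k_c)$. Isolated eigenvalues persist under small changes of $K$, so there are at most two. If $d=2$, Lemma 14 shows that there are two.

Otherwise $\mathcal K(k)<\mathcal K(k_c)$ for $k$ slightly below $k_c$, so $\mathcal K'(k_c)\ge0$. This excludes $u=8/3$, where $\mathcal K'(\pi)=-1/5$. Hence $k_c<\pi$ and $d=1$, and (4.9) gives $\mathcal E'(k_c)<0$.

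The string at $k_c$ is the only one with energy $E_+$. Applying the residue theorem to (3.1) in a small disc, we find that its contribution to $g_s$ is
$$\frac{2u^2}{|c_1|^2\,(\mathcal K(k)-\mathcal K(k_c))\,\mathcal E'(k)}+O(1),\qquad\text{where }\mathcal E(k)=E,\ k<k_c .$$
This tends to $+\infty$. So again $f\to+\infty$, and $n=2$.

(2) By Theorem 3, any other eigenvalue lies in $[E_3,E_-)$. Suppose this interval is non-empty. By Section 5.5 its closure contains no string energy. So $f$ is analytic inside it and tends to $-\infty$ at $E_-$.

The maxima of $\varepsilon$ on the torus are non-degenerate, and the weight in $g_3$ vanishes at them to order six. Hence $f$ is continuously differentiable up to $E_3$.

Since $f$ crosses $1$ only downwards, the open interval contains one eigenvalue if $f(E_3)>1$ and none if $f(E_3)<1$. If $f(E_3)=1$, then (5.2) shows that $f<1$ just above $E_3$, so again it contains none.

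The endpoint $E_3$ is an eigenvalue exactly when $(E-E_3)m(E)$ has a positive limit as $E\downarrow E_3$. By (5.2), this happens exactly when $f(E_3)=1$.

(3) Let $K=0$, so that $\Sigma_3=[-3,6]$ and $E_-=u-2$. Put $E_*=2+2\sqrt{u^2+4}$ and $Y=E_{\rm odd}+2>0$. The two strings of energy $E_{\rm odd}$ have $u^2=Y(Y+1)$ and $s_2^2=Y(Y+4)$, by (4.7). Using $c_i^2=s_i^2+4$, we find
$$g_s(E)=\frac{r_*}{E-E_*}-\frac{4u^2}{(2Y+1)(Y+4)(E-E_{\rm odd})},\qquad r_*=\frac{2u^2}{u^2+4+4\sqrt{u^2+4}}.\tag{5.3}$$
We have $E_{\rm odd}\in\Sigma$ exactly when $E_{\rm odd}\le6$, that is, when $u\le6\sqrt2$. It remains to exclude other eigenvalues in $[6,u-2)$ for $u>8$.

If $u>6\sqrt2$, then $f$ tends to $+\infty$ on the left of $E_{\rm odd}$ and to $-\infty$ on its right. The argument of (2) shows that $f>1$ on $[6,E_{\rm odd})$ and $f<1$ on $(E_{\rm odd},u-2)$.

If $8<u\le6\sqrt2$, then $g_2$ and $g_s$ are negative in the gap. Let $\Delta=\max|\sin k_i-\sin k_j|\le2$. The weight in $g_3$ is at most $4\Delta^6/u^6$, and $6-\varepsilon\ge\sum\sin^2k_i\ge\Delta^2/2$. So $g_3\le128/u^6$, and $f\le32/u^4<1$ throughout the gap. ∎

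### 5.7 The third Lyapunov exponent

*Proof of Corollary 5.* By [8, Chapter III], $\gamma_3+6$ is the supremum of the spectrum of $A$ on $\ell^2(\mathbb Z^3)$. The entries of $A$ are non-negative. Replacing a function by its $\ell^2$ norms over the orbits of permutations and diagonal translations shows that this supremum is attained in $\mathcal H_0$.

Let $K=0$. On $(E_*,\infty)$ the function $f$ runs from $+\infty$ to $0$, so it crosses $1$ exactly once. This crossing is the largest eigenvalue.

The integrand in the corollary is (4.6). For $E>E_*$ we have $r>u$. The second denominator equals $b|D_{12}|^2$, or $X^2$ at $k=\pi$. It does not vanish, because no string has energy above $E_*$. So the integral is analytic for $E>E_*$, and it equals $g$ there.

Now let $u\to0$. We have
$$E_*=6+\frac{u^2}2-\frac{u^4}{32}+O(u^6),\qquad E_+=6+\frac{u^2}8+O(u^4),\qquad r_*=\frac{u^2}6+O(u^4).$$
For $E\ge E_*$ we have $g_2=O(u/\sqrt{E-E_+})=O(1)$. For $E-6$ of order $u^2$,
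$$g_3=\frac{\log(1/u)}{2\sqrt3\,\pi}+O(1).$$
Indeed, rescaling the $k_i$ by $u$ shows that replacing the weight by $1$ costs $O(1)$, and $6-\varepsilon$ has quadratic part $2(k_1^2+k_1k_2+k_2^2)$.

By (5.3), equation (3.3) reads
$$E-E_*=\frac{2u^2r_*}{E+2-2u^2g_3+O(u^2)}.$$
Since $g_3$ is decreasing, this first gives $E-E_*=O(u^4)$, and then
$$E-E_*=\frac{u^4}{24}\Big(1+\frac{u^2\log(1/u)}{8\sqrt3\,\pi}+O(u^2)\Big).$$
This is the stated expansion. An algebraic function has a Puiseux expansion, so it cannot contain the logarithm. ∎

## 6 Discussion

### 6.1 Comparison with the numerical solution

The computations in [18] indicated that at $K=0$ one weakly bound state disappears near $u=4$, and the other near $u=8.5$. By Theorem 4, both exist for every $u>0$. The second value is $6\sqrt2\approx8.49$, where $E_{\rm odd}$ enters the free band and remains an eigenvalue.

The first state is hard to see because it is very weakly bound. At $E=E_++au^6$, the substitution $q=u^3y$ in $g_2$ gives $f\to1/(48\sqrt{6a})$ as $u\to0$. Its binding energy is therefore asymptotic to $u^6/13824$.

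### 6.2 Other models

Lemma 6 says that Bethe wave functions become exact solutions if a potential $-2u^2/(E+2\cos K)$ is placed on triply occupied sites. This potential depends only on conserved quantities, which explains the form of (3.2). It also means that an on-site three-body interaction of strength $W$ can be included at no cost. The poles of the Green function then solve $(W+2u^2/X)\,g=1$. This is a lattice counterpart of the equations in [11, 17].

With four particles, the triply occupied configurations no longer form a single point modulo translation. Our method does not apply to that case as it stands.

## 7 Conclusion

We have computed the three-particle Green function of the Bose–Hubbard chain at a triply occupied site, and determined the point spectrum for every coupling and momentum. The energies solve the explicit equation (3.3), apart from one algebraic level at $K=0$ and at $K=\pi$. The ground state at $K=0$ gives the third moment Lyapunov exponent of the parabolic Anderson model. The corresponding problems for four or more particles remain open.
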